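\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the comparison principle]
{A Short Proof of the Comparison Principle for Sets with
Higher Co-dimensional Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David, Feneuil, and Mayboroda built an elliptic theory in the complement of an
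Ahlfors regular set $\Gamma\subset\R^n$ of dimension $d<n-1$, for divergence
form operators whose coefficients have the size of
$\dist(\cdot,\Gamma)^{d+1-n}$. It culminates in a comparison principle for
positive local solutions that vanish on $\Gamma$.

We prove this theorem, under the same hypotheses, from the one-dimensional
Hardy inequality and the classical interior estimates for uniformly elliptic
equations. One explicit cut-off function shows that the supremum of the
quotient of two solutions increases by a summable amount from one dyadic scale
to the next. No Green function, harmonic measure, weighted Sobolev embedding,
Carleson estimate, or regularity theory at the boundary is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The comparison principle, or boundary Harnack inequality, says that two
positive solutions of an elliptic equation which vanish on the same piece of
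the boundary do so at the same rate. For harmonic functions in Lipschitz
domains it is due to Ancona \cite{An1}, Dahlberg \cite{Da}, and Wu \cite{Wu}.
It was extended to divergence form operators with measurable coefficients in
\cite{CFMS}, to non-tangentially accessible domains in \cite{JK}, to degenerate
operators in \cite{FJK}, and to uniform domains in \cite{Ai}. David, Feneuil,
and Mayboroda \cite{DFM} established it for boundaries of co-dimension larger
than $1$. It is the final theorem of their memoir, and its proof there rests on
trace and extension theorems, Sobolev--Poincar\'e inequalities, H\"older
continuity at the boundary, the maximum principle, the Green function, and the
doubling property of harmonic measure.

Our aim is to obtain the same theorem directly from the definitions. From
elliptic theory we take only the interior estimates of De Giorgi, Nash, and
Moser for uniformly elliptic equations. No result of \cite{DFM} is used.

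\medskip

Here is the setting. Let $n\ge2$, let $0\le d<n-1$ be a real number, and let
$\Gamma\subset\R^n$ be a nonempty closed set whose measure
$\sigma=\Hm^d|_\Gamma$ satisfies
\begin{equation}\label{ADR}
C_0^{-1}t^d\le\sigma(B(\xi,t))\le C_0t^d
\quad\text{ for }\xi\in\Gamma\text{ and }t>0.
\end{equation}
Write $\Omega=\R^n\sm\Gamma$, $\delta=\dist(\cdot,\Gamma)$,
$w=\delta^{d+1-n}$, and $dm=w\,dx$. The operator is $L=-\diver A\nabla$, where
$A$ is a real measurable matrix function on $\Omega$, not necessarily
symmetric, such that
\begin{equation}\label{ell}
|A(x)a\cdot b|\le C_1w(x)|a||b|
\quad\text{ and }\quad
A(x)a\cdot a\ge C_1^{-1}w(x)|a|^2
\end{equation}
for $x\in\Omega$ and $a,b\in\R^n$. Set
\[
W=\{g\in L^1_\loc(\Omega):\nabla g\in L^2(\Omega,m)\}.
\]
For an open set $E\subset\R^n$, let $W_\loc(E)$ be the space of
$u\in L^1_\loc(E)$ such that $\varphi u\in W$ for every
$\varphi\in C_0^\infty(E)$; it is called $W_r(E)$ in \cite{DFM}. The trace $Tu$
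is defined there as a limit of averages, so the condition ``$Tu=0$ on
$\Gamma\cap E$'' means that
\begin{equation}\label{trace}
\lim_{t\to0}\fint_{B(\xi,t)}u\,dx=0
\quad\text{ for $\sigma$-almost every }\xi\in\Gamma\cap E.
\end{equation}

The result, \cite[Theorem 11.17]{DFM}, is Theorem \ref{main} below. If $B$ is a
ball centered on $\Gamma$, and $u,v\in W_\loc(2B)$ are non-negative,
nontrivial solutions in $2B\sm\Gamma$ with $Tu=Tv=0$ on $\Gamma\cap2B$, then
\begin{equation}\label{CP}
\sup_{B\sm\Gamma}\frac uv\le C\inf_{B\sm\Gamma}\frac uv,
\end{equation}
where $C$ depends only on $n$, $d$, $C_0$, and $C_1$.

The proof has two ingredients, both obtained by averaging over straight lines.
Take $B$ to be the unit ball. First, Harnack's inequality along a randomly
chosen segment shows that, after normalization, $u$ and $v$ lie between two
powers of $\delta$:
\begin{equation}\label{I1}
(\delta/3)^N\le u,\,v\le(3/\delta)^N\quad\text{ in }\tfrac32B\sm\Gamma.
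\end{equation}
Second, the one-dimensional Hardy inequality on the rays issued from points of
$\Gamma$, followed by Caccioppoli's argument, gives
\begin{equation}\label{I2}
\int\eta^2f^2\,\frac{dm}{\delta^2}\le C\int|\nabla\eta|^2f^2\,dm
\quad\text{ for }f=(u-kv)_+,\ k\ge0,
\end{equation}
and any Lipschitz cut-off function $\eta$ in $2B$. To bound $u/v$ at a point
$y$, we use \eqref{I2} with a truncation of $(|x-y|^{-1}-2)_+^M$. The
right-hand side can then be absorbed, except on a non-tangential region
$\Lambda$ that contains $y$. If $k(s)$ is the supremum of $u/v$ over the part
of $\Lambda$ where $s\le|x-y|\le1/4$, we find that
\begin{equation}\label{I3}
k(s/2)\le k(s)+Cs,
\end{equation}
and \eqref{CP} follows by summing a geometric series.

\medskip

Proofs of the comparison principle that avoid Green functions are already
known. Safonov \cite{Sa} used growth lemmas. De Silva and Savin \cite{DS} gave
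a short proof in which an almost positivity property of $kv-u$ is passed from
scale to scale along a cone; see \cite{Ha1,Ny} for recent developments. The
estimate \eqref{I3} is in the same spirit. These proofs need a growth lemma for
subsolutions on balls that meet the boundary, and they establish the Carleson
estimate as a separate step. In the present setting the growth lemma calls for
De Giorgi--Nash--Moser theory across $\Gamma$, where $L$ is degenerate.

The work closest to ours is that of Hara \cite{Ha2}, who treats nonlinear
equations with admissible weights in uniform domains. He also combines bounds
like \eqref{I1} with energy estimates for $(u-kv)_+$. He then uses a Sobolev
inequality for the quotient, a De Giorgi iteration on levels and radii, a bound
for the measure of boundary layers, and local boundedness up to the boundary
with a small exponent. Here all of these steps are replaced by the choice of
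$\eta$ that leads to \eqref{I3}, which we have not seen elsewhere. We also work
with the condition \eqref{trace} as it stands, so there is no need to identify
it with membership in a closure of test functions.

The tools themselves are old. Hardy inequalities with powers of $\delta$ are
well known \cite{An2,Le}, and averaging the one-dimensional inequality over
directions is a device of Davies (see \cite{Dav}). Ancona \cite{An3} derived
boundary Harnack inequalities from coercivity of Hardy type, by way of Green
functions. The absorption of $\nabla\eta$ is Agmon's method for decay estimates
\cite{Ag}. Finally, \eqref{I1} reflects the usual logarithmic bound for the
quasihyperbolic distance \cite{GO}, and the idea that most segments stay away
from $\Gamma$ appears in \cite[Lemma 2.1]{DFM}.

\section{Ahlfors Regularity and Line Segments}\label{S2}

This section contains all the geometry that we need. Throughout the paper, $C$
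denotes a positive constant that depends only on $n$, $d$, $C_0$, and $C_1$,
and $\approx$ means comparability with such constants. Since $\Hm^d$ is locally
finite on $\Gamma$ and $d<n-1$, we have $\Hm^{n-1}(\Gamma)=0$; in particular
$\Gamma$ is Lebesgue null.

The hypotheses \eqref{ADR} and \eqref{ell} keep their constants if we replace
$\Gamma$ by $(\Gamma-x_0)/r$ and $A(x)$ by $r^{n-d-1}A(x_0+rx)$. So we assume
that $0\in\Gamma$ and work at unit scale, with the notation
\[
B_t=B(0,t)\quad\text{ and }\quad Q=\overline{B_{3/2}}.
\]
Note that $\delta\le3/2$ on $Q$.

\begin{lemma}\label{lpot}
Let $a>d$, $x\in\Omega$, and $t\ge0$. Then, with constants that also depend
on~$a$,
\begin{equation}\label{pot}
\int_\Gamma\frac{d\sigma(\xi)}{(t+|x-\xi|)^a}\approx(t+\delta(x))^{d-a}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_0\in\Gamma$ be a point nearest to $x$, and set $R=t+\delta(x)$. For
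$\xi\in\Gamma$, the triangle inequality gives
$t+|x-\xi|\le R+|\xi-\xi_0|\le3(t+|x-\xi|)$. By Fubini's theorem and
\eqref{ADR},
\[
\int_\Gamma\frac{d\sigma(\xi)}{(R+|\xi-\xi_0|)^a}
=a\int_0^\infty\frac{\sigma(B(\xi_0,\tau))}{(R+\tau)^{a+1}}\,d\tau
\approx\int_0^\infty\frac{\tau^d\,d\tau}{(R+\tau)^{a+1}}\approx R^{d-a}.
\qedhere
\]
\end{proof}

We denote the quasihyperbolic length of the segment $[x,p]$ by
\[
\ell(x,p)=|p-x|\int_0^1\frac{d\tau}{\delta(x+\tau(p-x))}.
\]
If $x\in\Omega$ and $\ell(x,p)<\infty$, then $[x,p]\subset\Omega$, because
$\delta$ is $1$-Lipschitz.

\begin{lemma}\label{lseg}
\textup{(i)} For every $x\in\R^n$ and almost every $\theta\in\Sph$, the ray
$\{x+t\theta:t>0\}$ is contained in $\Omega$. In particular, $B_2\sm\Gamma$ is
connected.

\textup{(ii)} For $x\in Q\sm\Gamma$,
\begin{equation}\label{seg}
\fint_{B_1}\ell(x,p)\,dp\le C\log\frac3{\delta(x)}.
\end{equation}
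\end{lemma}

\begin{proof}
The map $z\mapsto(z-x)/|z-x|$ is locally Lipschitz away from $x$, so it sends
$\Gamma\sm\{x\}$ to an $\Hm^{n-1}$-null subset of $\Sph$. Hence almost every
ray misses $\Gamma$, and any two points of $B_2\sm\Gamma$ are joined to almost
every $p\in B_2$ by segments in $B_2\sm\Gamma$. This proves (i).

For (ii), observe that for $t>0$ and $\xi\in\Gamma$,
\[
\fint_{B(x,t)}|z-\xi|^{-d-1}\,dz\le C(t+|x-\xi|)^{-d-1}.
\]
This is clear if $|x-\xi|\ge2t$; otherwise integrate over $B(\xi,3t)$ and use
$d+1<n$. We apply \eqref{pot} twice, with $a=d+1$, and obtain
\[
\fint_{B(x,t)}\frac{dz}{\delta(z)}
\le C\int_\Gamma\fint_{B(x,t)}\frac{dz\,d\sigma(\xi)}{|z-\xi|^{d+1}}
\le\frac C{t+\delta(x)}.
\]
Since $B_1\subset B(x,3)$, the change of variable $z=x+\tau(p-x)$ now gives
\[
\fint_{B_1}\ell(x,p)\,dp
\le3^{n+1}\int_0^1\fint_{B(x,3\tau)}\frac{dz}{\delta(z)}\,d\tau
\le C\int_0^1\frac{d\tau}{3\tau+\delta(x)}
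\le C\log\frac3{\delta(x)},
\]
where the last step uses $3/\delta(x)\ge2$.
\end{proof}

\section{Traces and the Hardy Inequality}\label{S3}

The boundary condition will be used only through the next lemma. We recall the
one-dimensional Hardy inequality \cite[Theorem 327]{HLP}: if $h$ is locally
absolutely continuous on $(0,\infty)$ and $h(0+)=0$, then
\begin{equation}\label{H1D}
\int_0^\infty\frac{h(t)^2}{t^2}\,dt\le4\int_0^\infty h'(t)^2\,dt.
\end{equation}

\begin{lemma}[Hardy inequality]\label{lHardy}
Let $g\in W$ be continuous in $\Omega$, and suppose that
$\lim_{t\to0}\fint_{B(\xi,t)}|g|\,dx=0$ for $\sigma$-almost every
$\xi\in\Gamma$. Then
\begin{equation}\label{Hardy}
\int_\Omega g^2\,\frac{dm}{\delta^2}\le C\int_\Omega|\nabla g|^2\,dm.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\Gamma$, set
\[
I(\xi)=\int_\Omega\frac{|\nabla g(x)|^2}{|x-\xi|^{n-1}}\,dx
=\int_{\Sph}\int_0^\infty|\nabla g(\xi+t\theta)|^2\,dt\,d\theta.
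\]
By \eqref{pot} with $t=0$ and $a=n-1$,
\begin{equation}\label{Iint}
\int_\Gamma I\,d\sigma\le C\int_\Omega|\nabla g|^2\,dm<\infty.
\end{equation}
So $\sigma$-almost every $\xi$ is such that $I(\xi)<\infty$ and the averages of
$|g|$ at $\xi$ tend to $0$. Fix such a point, and write
$g_\theta(t)=g(\xi+t\theta)$.

Almost every ray from $\xi$ lies in $\Omega$, by Lemma \ref{lseg}. Sobolev
functions are absolutely continuous on almost every coordinate line
\cite[Section 1.1.3]{Ma}, and we apply this to the continuous function $g$ in
polar coordinates. Thus, for almost every $\theta$, the function $g_\theta$ is
locally absolutely continuous on $(0,\infty)$, with
$g_\theta'(t)=\theta\cdot\nabla g(\xi+t\theta)$ in $L^2(0,\infty)$. In
particular $g_\theta(0+)$ exists. Now
\[
\fint_{B(\xi,t)}|g|\,dx
=\frac1{|B_1|}\int_{\Sph}\int_0^1|g_\theta(t\tau)|\,\tau^{n-1}\,d\tau\,d\theta
\]
tends to $0$ with $t$, so Fatou's lemma gives $g_\theta(0+)=0$ for almost every
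$\theta$. By \eqref{H1D},
\[
\int_\Omega\frac{g(x)^2}{|x-\xi|^{n+1}}\,dx
=\int_{\Sph}\int_0^\infty\frac{g_\theta(t)^2}{t^2}\,dt\,d\theta\le4I(\xi).
\]
Integrate this in $\xi$. By \eqref{pot} with $t=0$ and $a=n+1$, the left-hand
side becomes comparable to
$\int g^2\delta^{d-n-1}dx=\int g^2\delta^{-2}dm$, and \eqref{Hardy} follows
from \eqref{Iint}.
\end{proof}

\section{Definition of Solutions and Basic Estimates}\label{S4}

We now prove \eqref{I1} and \eqref{I2}. The weight $w$ is locally bounded above
and below in $\Omega$, so functions of $W_\loc(E)$ belong to the usual space
$W^{1,2}_\loc(E\sm\Gamma)$.

\begin{definition}
Let $U\subset\Omega$ be open. A function $h\in W^{1,2}_\loc(U)$ is a solution
in $U$ if $\int A\nabla h\cdot\nabla\varphi\,dx=0$ for all
$\varphi\in C_0^\infty(U)$.
\end{definition}

By mollification, we may also test with any $\varphi\in W^{1,2}(U)$ that has
compact support in $U$. If $8t\le\delta(x)$, the matrix $A/w(x)$ is bounded and
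uniformly elliptic on $B(x,4t)$, with constant $2^nC_1$. The following lemma is
therefore a restatement of \cite[Theorems 8.22, 8.17, and 8.20]{GT}, none of
which assumes symmetry.

\begin{lemma}[Classical interior estimates]\label{lint}
A solution $h$ in $U$ has a continuous representative, which we always use. If
$8t\le\delta(x)$ and $\overline{B(x,4t)}\subset U$, then
\begin{equation}\label{Moser}
h_+(x)^2\le Ct^{-n}\int_{B(x,2t)}h_+^2\,dz,
\end{equation}
and, when $h\ge0$ in $U$,
\begin{equation}\label{Harnack}
\sup_{B(x,t)}h\le C\inf_{B(x,t)}h.
\end{equation}
\end{lemma}

\begin{lemma}[Power bounds]\label{lgrowth}
There is $N\ge1$, depending only on $n$, $d$, $C_0$, and $C_1$, with the
following property. If $u$ is a non-negative solution in $B_2\sm\Gamma$, not
identically zero, then $u>0$ in $B_2\sm\Gamma$, and there is a number $c_u>0$
such that
\begin{equation}\label{growth}
(\delta/3)^N\le u/c_u\le(3/\delta)^N\quad\text{ on }Q\sm\Gamma.
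\end{equation}
\end{lemma}

\begin{proof}
The zero set of $u$ is open by \eqref{Harnack}, and it is closed in the
connected set $B_2\sm\Gamma$. So it is empty.

Let $x\in Q\sm\Gamma$, and let $p\in B_1$ be such that $\ell(x,p)<\infty$.
Then $[x,p]\subset Q\sm\Gamma$. Walk from $x$ to $p$ along this segment, taking
from each point $x_i$ a step of length $\delta(x_i)/16$; the last step may be
shorter. A full step contributes at least $1/17$ to $\ell(x,p)$, so there are
at most $17\ell(x,p)+1$ steps. Since
$\overline{B(x_i,\delta(x_i)/4)}\subset B_2\sm\Gamma$, \eqref{Harnack} shows
that each step changes $\log u$ by at most $C$. Thus
\[
|\log u(x)-\log u(p)|\le C(1+\ell(x,p)).
\]
With \eqref{seg}, this implies that $\log u$ is integrable on $B_1$. Define
$c_u$ by $\log c_u=\fint_{B_1}\log u$. Averaging in $p$ and using \eqref{seg}
again, we get $|\log(u(x)/c_u)|\le N\log(3/\delta(x))$, which is
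\eqref{growth}.
\end{proof}

\begin{lemma}[Energy estimate]\label{lenergy}
Let $u$ and $v$ be non-negative solutions in $B_2\sm\Gamma$, and assume that
$u\in W_\loc(B_2)$ and $Tu=0$ on $\Gamma\cap B_2$. Let $k\ge0$ and
$f=(u-kv)_+$. For every Lipschitz function $\eta$ with compact support in
$B_2$,
\begin{equation}\label{energy}
\int\eta^2f^2\,\frac{dm}{\delta^2}\le C_2\int|\nabla\eta|^2f^2\,dm,
\end{equation}
and the left-hand side is finite. Here $C_2$ depends only on $n$, $d$, $C_0$,
and $C_1$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(m)$. Choose
$\varphi\in C_0^\infty(B_2)$ equal to $1$ on $\supp\eta$. Since $u\ge0$,
\eqref{trace} shows that Lemma \ref{lHardy} applies to $\varphi u$. As
$0\le f\le u$, we deduce that
\begin{equation}\label{finite}
\|\eta f/\delta\|\le\|\eta u/\delta\|<\infty.
\end{equation}

Let $\zeta$ be Lipschitz with compact support in $B_2\sm\Gamma$. Testing the
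equation for $u-kv$ with $\zeta^2f$ gives
\[
\int\zeta^2A\nabla f\cdot\nabla f\,dx
=-2\int\zeta f\,A\nabla f\cdot\nabla\zeta\,dx,
\]
so $\|\zeta\nabla f\|\le2C_1^2\|f\nabla\zeta\|$ by \eqref{ell} and the
Cauchy--Schwarz inequality. The function $\zeta f$ vanishes near $\Gamma$, and
Lemma \ref{lHardy} yields
\[
\|\zeta f/\delta\|\le C\|\nabla(\zeta f)\|\le C\|f\nabla\zeta\|.
\]
Take $\zeta=\eta\chi_t$, where $\chi_t=\min\{1,(\delta/t-1)_+\}$. Since
$|\nabla\chi_t|\le2\delta^{-1}\mathbf 1_{\{\delta\le2t\}}$,
\[
\|\chi_t\eta f/\delta\|
\le C\|f\nabla\eta\|+C\|\mathbf 1_{\{\delta\le2t\}}\eta f/\delta\|.
\]
As $t\to0$, the last term tends to $0$ by \eqref{finite} and dominated
convergence, and we obtain \eqref{energy}.
\end{proof}

\section{The Comparison Principle}\label{S5}

We are ready for the main result. In \cite[Theorem 11.17]{DFM} the point $X_0$
is a corkscrew point for $B(x_0,r)$, which is one of the choices allowed below.

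\begin{theorem}[Comparison principle]\label{main}
Assume \eqref{ADR} and \eqref{ell}, with $d<n-1$. Let $x_0\in\Gamma$ and $r>0$.
Let $u,v\in W_\loc(B(x_0,2r))$ be non-negative solutions in
$B(x_0,2r)\sm\Gamma$, neither identically zero, with $Tu=Tv=0$ on
$\Gamma\cap B(x_0,2r)$. Then $u$ and $v$ are positive in $B(x_0,2r)\sm\Gamma$,
and
\begin{equation}\label{CPmain}
C^{-1}\frac{u(X_0)}{v(X_0)}\le\frac{u(X)}{v(X)}\le C\frac{u(X_0)}{v(X_0)}
\quad\text{ for }X,X_0\in\overline{B(x_0,r)}\sm\Gamma,
\end{equation}
where $C$ depends only on $n$, $d$, $C_0$, and $C_1$.
\end{theorem}

\begin{proof}
We may take $x_0=0$ and $r=1$. By Lemma \ref{lgrowth}, $u$ and $v$ are
positive, and after multiplying them by constants we may assume that
\begin{equation}\label{norm}
(\delta/3)^N\le u,\,v\le(3/\delta)^N\quad\text{ on }Q\sm\Gamma.
\end{equation}
It suffices to prove that
\begin{equation}\label{goal}
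u(y)\le Cv(y)\quad\text{ for }y\in\overline{B_1}\sm\Gamma,
\end{equation}
because the same bound with $u$ and $v$ exchanged then gives \eqref{CPmain}.

Fix $y$, and write $\rho(x)=|x-y|$. Set $M=N+1+n/2$, choose $\eps\in(0,1)$ by
$\eps=(1+2C_2M^2)^{-1/2}$, and define
\[
\Lambda=\big\{x\in B(y,1/2):\ \delta(x)\ge\eps\rho(x)(1-2\rho(x))\big\}.
\]
This set lies in $Q\sm\Gamma$, and it contains a neighborhood of $y$. For
$0<s\le1/4$, let
\[
k(s)=\sup\big\{u(x)/v(x):\ x\in\Lambda,\ s\le\rho(x)\le1/4\big\},
\]
with $\sup\emptyset=0$. At the points in question $\delta\ge\eps s/2$, so
\eqref{norm} shows that $k(s)$ is finite and that $k(1/4)\le C$. We claim that
\begin{equation}\label{claim}
k(s/2)\le k(s)+Cs\quad\text{ for }0<s\le1/4.
\end{equation}
Summing over $s=2^{-j}$, $j\ge2$, we then get $u/v\le C$ in a punctured
neighborhood of $y$, and \eqref{goal} follows by continuity. It remains to
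prove the claim. Fix $s$, and set
\[
f=(u-k(s)v)_+\quad\text{ and }\quad
\eta=\Big(\frac1{\max\{\rho,s\}}-2\Big)_+^M.
\]
The function $\eta$ is Lipschitz and supported in
$\overline{B(y,1/2)}\subset Q$.

\medskip
\noindent{\bf Step 1:} We show that
\begin{equation}\label{J}
J:=\int\eta^2f^2\,\frac{dm}{\delta^2}\le C.
\end{equation}
The gradient of $\eta$ vanishes almost everywhere outside the annulus
$\{s<\rho<1/2\}$, and in this annulus
\[
|\nabla\eta|=\frac{M\eta}{\rho(1-2\rho)}=M\rho^{-M-1}(1-2\rho)^{M-1}.
\]
We split the annulus into three parts.
\begin{itemize}
\item Outside $\Lambda$ we have $|\nabla\eta|\le M\eps\,\eta/\delta$, and hence
$C_2|\nabla\eta|^2\le\frac12\eta^2\delta^{-2}$.
\item On $\Lambda\cap\{s<\rho\le1/4\}$ we have $f=0$, by the definition of
$k(s)$.
\item On $\Lambda\cap\{1/4<\rho<1/2\}$ we have $1-2\rho\le4\delta/\eps$, so
$|\nabla\eta|\le C\delta^{M-1}$. Since $f\le u\le C\delta^{-N}$, our choice of
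$M$ gives $|\nabla\eta|^2f^2w\le C\delta^{d+1}\le C$.
\end{itemize}
Thus Lemma \ref{lenergy} yields $J\le\frac12J+C$. It also says that $J$ is
finite, and \eqref{J} follows.

\medskip
\noindent{\bf Step 2:} Let $z\in\Lambda$ satisfy $s/2\le\rho(z)\le s$, and set
$t=\eps s/32$. Then $\delta(z)\ge\eps s/4=8t$, and
$\overline{B(z,4t)}\subset B(y,3s/2)\sm\Gamma\subset Q\sm\Gamma$. On this ball,
since $s\le1/4$ and $\delta\le3/2$,
\[
\eta\ge\Big(\frac2{3s}-2\Big)^M\ge(6s)^{-M}
\quad\text{ and }\quad
\delta^{-2}w=\delta^{d-1-n}\ge C^{-1}.
\]
We apply \eqref{Moser} to the solution $u-k(s)v$, and then use \eqref{J}:
\[
f(z)^2\le Cs^{-n}\int_{B(z,2t)}f^2\,dx\le Cs^{2M-n}J\le Cs^{2N+2}.
\]
On the other hand, $v(z)\ge C^{-1}s^N$ by \eqref{norm}. Therefore
\[
\frac{u(z)}{v(z)}\le k(s)+\frac{f(z)}{v(z)}\le k(s)+Cs.
\]
This proves \eqref{claim}, and with it the theorem.
\end{proof}

\begin{remark}
The proof of \eqref{goal} uses no boundary condition on $v$. Taking $v\equiv1$
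gives $u\le C$ on $\overline{B_1}\sm\Gamma$ under the normalization
\eqref{norm}. For $u$ as in Theorem \ref{main}, it follows that
\[
u(X)\le C\big(r/\delta(X_0)\big)^Nu(X_0)
\quad\text{ for }X,X_0\in\overline{B(x_0,r)}\sm\Gamma.
\]
When $X_0$ is a corkscrew point this is the Carleson estimate
\cite[Lemma 11.8]{DFM}, which is thus a by-product of the argument.
\end{remark}

\end{document}
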